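\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}

\title{The Sharp Speed of Convergence to the IIC\\ in Planar Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critical site percolation on the triangular lattice, conditioned on the origin being connected to distance $m$, converges to the Incipient Infinite Cluster (IIC) as $m\to\infty$. We determine the exponent of this convergence: in a box of radius $k\geq k_0$, the total variation distance is $(k/m)^{3/2+o(1)}$. The best exponent known so far was $5/48$, due to Hillairet, who asked for the optimal one and conjectured that it is finite. Our upper bound holds for all $k$, for ratios of probabilities, and for any centrally symmetric target. Without symmetry, the optimal exponent for ratios is $1$. The proof identifies the beginning of the spectrum of the one-arm transfer operator in the scaling limit, then carries the spectral gap back to the lattice.
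\end{abstract}

\section{Introduction}

At the critical point of planar Bernoulli percolation, the cluster of the origin is almost surely finite, but the probability that it reaches distance $n$ decays only as a power of $n$. Kesten \cite{ke86} showed that the measure conditioned on this event has a limit as $n\to\infty$. This limit is the Incipient Infinite Cluster (IIC), and it describes a large critical cluster as seen from one of its points. The present article is about how fast the radius in the conditioning is forgotten. On the triangular lattice, we show that this happens at a polynomial speed whose exponent is exactly $3/2$.

\subsection{Previously known speeds of convergence}

Under $\Pb$, the hexagons of the hexagonal tiling are independently black or white with probability $\frac12$. Let $\Lambda_n$ be the set of hexagons within graph distance $n$ of $0$, and $\partial\Lambda_n=\Lambda_{n+1}\setminus\Lambda_n$. For a set $A$ of hexagons, $\{0\lr A\}$ is the event that a black path joins a neighbour of $0$ to a neighbour of $A$. We write $\Pb_n=\Pb(\,\cdot\mid 0\lr\partial\Lambda_n)$, and $\Pb_\infty$ for the IIC measure. For $1\le k\le m\le n\le\infty$, set
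\[
d(k,m,n)=\sup_E\big|\Pb_m(E)-\Pb_n(E)\big|,
\]
where $E$ ranges over the events depending only on $\Lambda_k$.

Kesten's argument gives a bound on $d$ that is slower than any power of $k/m$. The coupling of Schramm and of Garban, Pete and Schramm \cite{gps13} gives $d(k,m,n)\le (k/m)^c$ for large $m/k$, with an unspecified $c>0$; see \cite{hi25} for an account of both. The first explicit exponent, and to our knowledge the best one, is the following.

\begin{theorem}[Hillairet \cite{hi25}]
The distance $d(k,m,n)$ is at most the probability of a white path from $\Lambda_k$ to $\partial\Lambda_m$. In particular $d(k,m,n)\le (k/m)^{5/48+o(1)}$.
\end{theorem}

The same paper raises the next question, and conjectures that its answer is finite.

\begin{question}[{\cite[Question 1]{hi25}}]\label{q}
Determine the supremum of the exponents $c$ such that $d(k,m,n)\le(k/m)^c$ whenever $m/k$ is large enough.
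\end{question}

A hint comes from the crossing probability of an annulus conformally equivalent to $\{x<|z|<1\}$. Cardy \cite{ca06} predicted, and Sun, Xu and Zhuang \cite[Theorem 1.1 and Section 2.1]{sxz24} proved, that its scaling limit is
\begin{equation}\label{annulus}
\sqrt{\tfrac32}\,x^{5/48}\prod_{j\ge1}\frac{(1-x^{6j})(1-x^{3j/2})}{(1-x^{2j})(1-x^{3j})}
=\sqrt{\tfrac32}\,x^{5/48}\big(1-x^{3/2}+O(x^2)\big).
\end{equation}
Ziff \cite{zi11} read off from this formula a prediction for the correction-to-scaling exponent. The formula concerns a single observable, in the continuum. To bound $d$, one has to exclude slower corrections for every configuration in $\Lambda_k$, and to do so on the lattice.

\subsection{Main result}

\begin{theorem}[Sharp speed of convergence]\label{main}
There is an integer $k_0$ such that the following holds for every $\eta>0$. If $1\le k\le m\le n\le\infty$ and $m/k$ is large enough in terms of $\eta$, then
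\[
d(k,m,n)\le\Big(\frac km\Big)^{\frac32-\eta}.
\]
If moreover $k\ge k_0$ and $n\ge 2m$, then
\[
d(k,m,n)\ge\Big(\frac km\Big)^{\frac32+\eta}.
\]
\end{theorem}

The answer to Question \ref{q} is therefore $3/2$. It arises as the gap between
\[
\lambda_0=\tfrac5{48}\qquad\text{and}\qquad\lambda_1=\tfrac{77}{48},
\]
the two smallest solutions of $\cos\big(\pi\sqrt{1/9+4\lambda/3}\big)=0$. It exceeds the value $\frac54-\frac5{48}$ that one would guess from the cost of two distinct crossing clusters.

\subsection{Generalisation to other targets}

The upper bound is a special case of a multiplicative estimate, which also shows that the symmetry of $\Lambda_m$ matters.

\begin{theorem}[General targets]\label{targets}
Let $\eta>0$ and let $m/k$ be large enough in terms of $\eta$. For all non-empty sets $A,A'$ disjoint from $\Lambda_m$ and every event $E$ depending only on $\Lambda_k$,
\[
\big|\Pb(E\mid 0\lr A)-\Pb(E\mid 0\lr A')\big|\le\Big(\frac km\Big)^{1-\eta}\,\Pb(E\mid 0\lr A).
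\]
The exponent $1$ cannot be increased in general. If $A=-A$ and $A'=-A'$, it can be replaced by $3/2$.
\end{theorem}

\subsection{Proof overview}

Given the configuration near $0$, the probability of being connected far away is a function of the outer boundary condition. In the scaling limit, dilations act on the span of these functions as an eventually compact semigroup, and we look for its first exponents.

Conformal maps tangent to the identity also act on this space, and they lower exponents by at least $1$. This reduces the problem to the functions they fix, called primary. A primary function solves differential equations coming from SLE$_6$. With two marked boundary points, these have the exponents $\lambda_0,\lambda_1,\dots$. With four marked points there is a candidate of exponent $5/4$, but it violates a boundary condition. Six or more marked points are too costly to matter. Non-primary functions can contribute the exponent $\lambda_0+1$, which central symmetry removes. Finally, a compactness argument reproduces the gap on the lattice over a large fixed ratio of scales, and we iterate.

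Several ingredients are borrowed. The equation with two marked points and its boundary conditions are those of Lawler, Schramm and Werner \cite{lsw02}, and its spectrum appears in \cite{ssw09}. The equations with more points and their link with Dyson's Brownian motion go back to Cardy \cite{ca03}; see \cite{fw24} for their use under a one-arm conditioning. Lemma \ref{explo} is a version of the `faces' of \cite{gps13}. The notion of primary function comes from conformal field theory \cite{bpz84}, and Lemma \ref{action} uses the `no small subgroups' argument of Lie theory. The iteration is in the style of Avellaneda and Lin \cite{al87}.

\subsection{Perspectives}

We use conformal invariance, so our results, unlike the bound of \cite{hi25}, do not extend to arbitrary planar graphs. We also use the scaling limit without a rate of convergence, and for this reason we do not remove the $o(1)$ from the exponent. Quantitative methods such as those of \cite{dglz24} may help with the following.

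\begin{question}
Is $d(k,m,\infty)$ comparable to $(k/m)^{3/2}$ up to constants?
\end{question}

\section{Proofs}

\subsection{Setting}

We use the hexagonal tiling of mesh $\delta$, with a hexagon centred at $0$. Let $\D_r$ be the open disc of radius $r$ around $0$, and $\D_r^\delta$ the union of the hexagons meeting it. On the lattice, radii are always at least $10\delta$. Constants $c,C>0$ may change from line to line.

An \textbf{outer state} $\zeta$ consists of:
\begin{itemize}
\item a bounded simply connected domain $D\ni0$;
\item $2N\ge0$ distinct marked prime ends, cutting $\partial D$ into alternately black and white arcs (if $N=0$ there is a single arc, of either colour);
\item a partition, not necessarily planar, of the set formed by the black arcs and one extra element, the \textbf{source}.
\end{itemize}
An \textbf{inner state} $\xi$ is the same data for a simply connected domain of the sphere containing $\infty$. Its complement, the \textbf{hole}, must contain $0$ and not be a point. A state is \textbf{wired} if its whole boundary is black and in the class of the source. It is \textbf{discrete} if its domain is a union of hexagons and each marked point is a vertex of exactly one hexagon of the domain.

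Conformal maps fixing $0$ act on states. Convergence of states is in the Carath\'eodory sense: the domains (or holes) stay bounded, the uniformising maps normalised at $0$ (or $\infty$) converge locally uniformly, the preimages of the marked points converge, and the colours and partitions agree. Let $\cO_r$ be the set of outer states with $D\supseteq\D_r$, and $\cI_r$ the set of inner states with hole contained in $\D_r$. A superscript $\delta$ indicates discrete states of mesh $\delta$.

For discrete $\xi$ and $\zeta$, colour the hexagons between the two boundaries at random. Let $K^\delta(\xi,\zeta)$ be the probability that the two sources are connected, using black paths and the identifications given by the two partitions. Let $\cV_r^\delta$ be the complex span of the functions $K^\delta(\xi,\cdot)$, $\xi\in\cI_r^\delta$. For $F\in\cV_r^\delta$ and $R\ge r$, put
\[
\|F\|_R=\sup_{\zeta\in\cO_R^\delta}|F(\zeta)|,
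\]
which is non-increasing in $R$. We call $F$ \textbf{even} if $F(-\zeta)=F(\zeta)$ for all $\zeta$. When a \emph{random state} is used as a boundary condition, $F$ evaluated at it means the average. We write $Q_r^\delta=K^\delta(\xi,\cdot)$ when $\xi$ is the wired state with hole $\D_r^\delta$. Thus $\|Q_r^\delta\|_R$ is the one-arm probability between radii $r$ and $R$.

If $D'\subseteq D$, a colouring of $D\setminus D'$ \textbf{induces} a state $\zeta'$ on $D'$. Each edge of $\partial D'$ takes the colour of the hexagon or arc behind it, and the partition records the connections made outside $D'$. If $D'\supseteq\D_r$ is found by revealing only hexagons outside $D'$, then by independence
\begin{equation}\label{markov}
F(\zeta)=\mathbf E[F(\zeta')],\qquad F\in\cV_r^\delta .
\end{equation}

Besides \eqref{annulus}, the RSW estimates and the Harris--FKG inequality, we use the following known facts.
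\begin{itemize}
\item[(K1)] As $R/r\to\infty$, uniformly in $\delta$, the one-arm probability is $(r/R)^{\lambda_0+o(1)}$ \cite{lsw02}, and the probability of six alternating arms is $(r/R)^{35/12+o(1)}$ \cite{sw01}.
\item[(K2)] If $\xi,\zeta$ have analytic boundaries, the joint law of the connections between the black arcs of their lattice approximations converges, and the limit is conformally invariant. This is a standard consequence of the full scaling limit \cite{sm01,cn06}; see \cite[Sections 2.3--2.4]{gps13} and \cite[Section 2.1]{sxz24}.
\item[(K3)] In discrete domains with two marked points converging in the Carath\'eodory sense, the exploration path, read in conformal coordinates, converges to SLE$_6$ together with its driving function \cite{sm01,cn07,ks17}.
\item[(K4)] Suppose discrete topological rectangles converge in the Carath\'eodory sense to one that is conformally a half-annulus with ratio of radii $x$. As $\delta\to0$, a crossing of a given colour between the semicircles has upper limiting probability $O(x^{1/3})$, and three crossings of alternating colours have upper limiting probability $O(x^{3/2})$.
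\end{itemize}
The first bound in (K4) is Cardy's formula. For the second, the three crossings force an exploration path to travel back and forth between the semicircles. This is a closed event for the curve, so (K3) bounds the upper limit by an SLE$_6$ probability, which is $x^{2+o(1)}$ by \cite{sw01}.

\begin{lemma}
For $F\in\cV_r^\delta$, $\xi\in\cI_r^\delta$ and a possibly random state $\zeta\in\cO_{2r}^\delta$,
\begin{align}
|F(\zeta)|&\le\|F\|_r\,Q_r^\delta(\zeta),\label{up}\\
K^\delta(\xi,\zeta)&\ge c\,\|K^\delta(\xi,\cdot)\|_{2r}\,Q_r^\delta(\zeta).\label{low}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{markov} with $D'=\D_r^\delta$. We have $F(\zeta')=0$ unless the source of $\zeta$ is connected to $\D_r^\delta$, which gives \eqref{up}. For \eqref{low}, consider three increasing events: the source of $\xi$ is connected to radius $2r$; the source of $\zeta$ is connected to $\D_r^\delta$; there is a black circuit in $\D_{2r}\setminus\D_r^\delta$. Together they connect the two sources. The first has probability at least $\|K^\delta(\xi,\cdot)\|_{2r}$, and we conclude by FKG and RSW.
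\end{proof}

\subsection{Scaling limit in rough domains}

Let $U$ be a topological rectangle in the domain of a discrete state, with two lateral sides on the boundary, each within one arc. It separates an inside from an outside, and its crossings are the paths from one to the other. Assume that each black arc touching the inside is either in the class of a lateral side or alone in its class.

We call $U$ \textbf{shielding} if its black crossings and black lateral sides are all connected to each other without using the inside. In that case black paths can be rerouted to avoid the inside. The connections among the source and the outside hexagons then do not depend on the colours of the inside hexagons and arcs. By duality:
\begin{itemize}
\item[(S)] Suppose the lateral sides are both white, or both black and in the same class. Then $U$ is shielding unless it has three alternating crossings, the middle one having the colour of the lateral sides.
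\end{itemize}

\begin{proposition}\label{limit}
There is a continuous function $K$ such that $K^\delta(\xi^\delta,\zeta^\delta)\to K(\xi,\zeta)$ whenever $\xi^\delta\to\xi$, $\zeta^\delta\to\zeta$ and the hole of $\xi$ lies in the domain $D$ of $\zeta$. It satisfies $K(\psi\xi,\psi\zeta)=K(\xi,\zeta)$ for every bounded univalent $\psi$ on $D$ fixing $0$. If $\xi^\delta$ and $\tilde\xi^\delta$ both converge to $\xi\in\cI_r$, then
\begin{equation}\label{unif}
\|K^\delta(\xi^\delta,\cdot)-K^\delta(\tilde\xi^\delta,\cdot)\|_r\to0 .
\end{equation}
The map $\xi\mapsto K(\xi,\cdot)$ is continuous on $\cI_r$ for the supremum norm on $\cO_r$.
\end{proposition}

\begin{proof}
Let $\phi_\delta\to\phi$ be the uniformising maps of $\zeta^\delta$ and $\zeta$. Let $\zeta_\eps$ be the state on $\phi(\D_{1-\eps})$ obtained by moving the marked points radially, and $\zeta_\eps^\delta$ its lattice approximation. We show that, with high probability, $\zeta^\delta$ and $\zeta^\delta_\eps$ produce the same connections away from the boundary.

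Put $s=\eps^{1/4}$. For $|x|=1$, let $U(x;a,b)$ be the lattice approximation of $\phi_\delta(\{z\in\D_1:a<|z-x|<b\})$. For small $\delta$, cut the collar between the two domains into $O(1/\eps)$ connected pieces. We do so in such a way that each piece touches the outer boundary and lies in some $U(x;0,3\eps)$, where the centre $x$ does not depend on $\delta$. By (K4), outside an event of upper limiting probability
\[
O\big(\eps^{-1}(\eps/s)^{3/2}+s^{1/6}\big)=O(\eps^{1/24}),
\]
no $U(x;10\eps,s/4)$ with $x$ a centre has three alternating crossings, and no $U(y;2s,\sqrt s)$ with $y$ the preimage of a marked point of $\zeta$ has a black crossing.

Consider one by one the pieces whose centre $x$ is at distance at least $s$ from all such $y$, and give each the colour of the arc it touches. At each step $U(x;3\eps,s/2)$ is shielding. Otherwise it has three crossings as in (S). The two outer ones use no recoloured hexagon, since they have the wrong colour. The middle one uses none within $U(x;10\eps,s/4)$, since the corresponding piece would join it to a lateral side across one of the outer ones. This contradicts our assumption.

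After these steps, any black crossing of $U(y;2s,\sqrt s)$ meets a recoloured piece, so it is connected to the black lateral side. These half-annuli are therefore shielding too, and we may modify their insides to obtain exactly $\zeta_\eps^\delta$.

The same argument applies to inner states. It does not involve the state on the other side, which gives \eqref{unif}. With (K2), it shows that $K^\delta(\xi^\delta,\zeta^\delta)$ converges to $K(\xi,\zeta):=\lim_{\eps\to0}K(\xi_\eps,\zeta_\eps)$. Every state is a limit of discrete states, so both continuity statements follow by a diagonal argument. Conformal invariance passes from $(\xi_\eps,\zeta_\eps)$ to $(\xi,\zeta)$ by continuity.
\end{proof}

\begin{lemma}\label{explo}
Let $\zeta\in\cO_{2r}^\delta$ have its domain in $\D_R$. There is an exploration whose induced state $\zeta'\in\cO_r^\delta$ satisfies \eqref{markov} and the following.
\begin{itemize}
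\item[(i)] If $\zeta'$ has $2N\ge2$ marked points, then $2N$ distinct arcs of $\zeta$, of alternating colours, are joined to $\D_r^\delta$ by disjoint paths of their own colours.
\item[(ii)] For each $\eps>0$ there is a family of discrete states, depending only on $\eps,r,R$, which contains $\zeta'$ with probability at least $1-\eps$ for small $\delta$, and in which every sequence with $\delta\to0$ has a convergent subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
As long as some marked point belongs to a hexagon of the domain that is not in $\D_r^\delta$, reveal this hexagon. Keep the component of $0$ in what remains, and reveal the other components. Let $\zeta'$ be the final induced state. Its marked points lie on the boundary of $\D_r^\delta$.

A hexagon revealed at a marked point touches both a black and a white part of the current boundary. By induction, every revealed hexagon bordering the current domain is joined to an arc of $\zeta$ by a path of its own colour. Choose such a path for each arc of $\zeta'$, starting next to a marked point. Two paths of the same colour can neither meet nor end on the same arc of $\zeta$, as they would block a path of the other colour. This proves (i).

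Suppose two marked points of $\zeta'$ are within distance $s$. Then three alternating arms run outside $\D_r^\delta$, from a portion of its boundary of length $O(s)$ to radius $2r$. By (K4) and a union bound, this has upper limiting probability $O(s^{1/2})$. Otherwise $N=O(1/s)$, and every arc has harmonic measure at least $c(s,r,R)$ from $0$. Indeed, Brownian motion exits through a given arc if it leaves $\D_r^\delta$ between the endpoints of that arc, then reaches radius $R$ without touching the rest of the boundary of $\D_r^\delta$. The uniformising maps form a normal family, so (ii) follows.
\end{proof}

Define $\cV_r$, $\|\cdot\|_R$ and $Q_r$ from $K$ as on the lattice. Let $\cE_r$ be the closure of $\cV_r$ for $\|\cdot\|_r$. Its elements are continuous functions on $\cO_r$. A \textbf{discretisation} of $F=\sum a_iK(\xi_i,\cdot)$ is a family $F^\delta=\sum a_iK^\delta(\xi_i^\delta,\cdot)$ with $\xi_i^\delta\to\xi_i$.

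\begin{lemma}\label{transfer}
If $F^\delta$ is a discretisation of $F\in\cV_r$ and $R\ge r$, then
\begin{equation}\label{norms}
\|F\|_R\le\liminf_{\delta\to0}\|F^\delta\|_R,\qquad\limsup_{\delta\to0}\|F^\delta\|_{3R}\le\|F\|_R .
\end{equation}
Moreover, every $F\in\cE_r$ has the following properties.
\begin{itemize}
\item[(a)] $\|F\|_{3r}\le\sup\{|F(\zeta)|:\D_r\subseteq D\subseteq\D_{3r}\}$.
\item[(b)] $|F(\zeta)|\le\|F\|_r\,Q_{3r}(\zeta)$ for $\zeta\in\cO_{6r}$.
\item[(c)] Let $j\ge1$, and suppose $F$ vanishes on the states with $N<j$. If $\zeta^\delta\to\zeta$ in $\cO_{2r}$, then $|F(\zeta)|\le p\|F\|_r$, where $p$ is the upper limit of the probability of the event in Lemma \ref{explo}(i) for $\zeta^\delta$ and $N=j$.
\item[(d)] Let $r=1/6$, and let $\zeta$ be a state on $\D_1$ with an arc of length $x$. Suppose this arc is either white with its neighbours in the same class, or black and alone in its class. Reversing its colour changes $F(\zeta)$ by $O(x^{3/2})$ as $x\to0$, provided the neighbouring arcs do not shrink.
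\end{itemize}
\end{lemma}

\begin{proof}
The first inequality in \eqref{norms} follows from pointwise convergence. For the second, take a state in $\cO_{3R}^\delta$, induce it on $\D_{2R}^\delta$, then explore down to radius $R$. By \eqref{markov}, Lemma \ref{explo}(ii) and Proposition \ref{limit},
\[
\limsup\|F^\delta\|_{3R}\le\sup\{|F(\zeta)|:\D_R\subseteq D\subseteq\D_{3R}\}.
\]
This gives \eqref{norms} and (a). Then (b) follows from \eqref{up}. Exploring directly from $\zeta^\delta$ gives
\[
|F(\zeta)|\le\sup_{\zeta'\in\cO_r,\ N(\zeta')<j}|F(\zeta')|+p\|F\|_r ,
\]
whence (c). In (d), by (S) and (K4), the two states induce the same state on $\D_{1/2}^\delta$ except with upper limiting probability $O(x^{3/2})$. The difference is thus at most $Cx^{3/2}\|F\|_{1/6}$. All these inequalities extend from $\cV_r$ to $\cE_r$ by density.
\end{proof}

\subsection{Compactness}

Let $F^\delta\in\cV_r^\delta$ and $F\in\cE_r$. We say that $F^\delta\to F$ \textbf{at radius} $r$ if, for every $\eps>0$, there is $G\in\cV_r$ with a discretisation $G^\delta$ such that $\|F-G\|_r\le\eps$ and $\limsup\|F^\delta-G^\delta\|_r\le\eps$. In this case \eqref{norms} holds, and $F^\delta(\zeta^\delta)\to F(\zeta)$ whenever $\zeta^\delta\to\zeta$ in $\cO_r$.

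\begin{lemma}\label{compact}
Every sequence $F^\delta\in\cV_1^\delta$ with $\delta\to0$ and $\|F^\delta\|_1\le1$ has a subsequence converging at radius $3$. The restriction map $\cE_{1/3}\to\cE_3$ is compact.
\end{lemma}

\begin{proof}
We first prove the following approximation property.
\begin{itemize}
\item[($*$)] For every $\eps>0$ there are $\xi_1,\dots,\xi_p\in\cI_3$ and $M<\infty$ such that, for small $\delta$, every $F^\delta\in\cV_1^\delta$ with $\|F^\delta\|_1\le1$ is within $\eps$ in $\|\cdot\|_3$ of some $\sum a_iK^\delta(\xi_i^\delta,\cdot)$ with $\sum|a_i|\le M$.
\end{itemize}

Reveal the layer of hexagons surrounding $\D_1^\delta$, and run the exploration of Lemma \ref{explo} outwards, within $\D_2^\delta$. This produces a hole $H$ with coloured boundary arcs, and Lemma \ref{explo}(ii) holds with the same proof. Condition on the colours in $H\setminus\D_1^\delta$, and average over those in $\D_1^\delta$. We find that $F^\delta$ is the expectation of a function of the form
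\[
\sum_{\sfp}c_{\sfp}K^\delta(\xi_{\sfp},\cdot),
\]
where $\xi_{\sfp}$ is the inner state on $H$ with partition $\sfp$.

Let $\sfq$ be a partition of the same black arcs and of an outer source. Put $J(\sfp,\sfq)=1$ if $\sfp$ and $\sfq$ together connect the two sources, and $J(\sfp,\sfq)=0$ otherwise. Set $v(\sfq)=\sum_{\sfp}c_{\sfp}J(\sfp,\sfq)$. The value of the displayed function at any state in $\cO_3^\delta$ is an average of $v$, so this function depends on $(c_\sfp)$ only through $v$. Moreover $v(\sfq)$ is the value of $F^\delta$ at the outer state induced on $\D_1^\delta$ by $\sfq$ and the revealed colours. Hence $|v|\le1$.

We may therefore discard, at a cost $\eps/2$, the outcomes outside a family as in Lemma \ref{explo}(ii). For the other outcomes $N$ is bounded. The finite matrix $J$ depends only on the number of black arcs, and $v$ lies in its range. So we can replace $(c_\sfp)$ by coefficients giving the same $v$ and satisfying $\sum|c_\sfp|\le M$. Finally, by \eqref{unif} and compactness, each remaining $K^\delta(\xi_\sfp,\cdot)$ is within $\eps/2M$ of one of finitely many functions $K^\delta(\xi_i^\delta,\cdot)$. This proves ($*$).

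Apply ($*$) with $\eps=1/j$, and extract a diagonal subsequence along which all the coefficients converge. We get $G_j\in\cV_3$ with $\limsup\|F^\delta-G_j^\delta\|_3\le1/j$. By \eqref{norms} the sequence $(G_j)$ is Cauchy, which proves the first claim.

If $F\in\cV_{1/3}$ and $\|F\|_{1/3}<1$, then ($*$) applies to its discretisation, by \eqref{norms}. Thus $F$ is within $\eps$ in $\|\cdot\|_3$ of a fixed bounded finite-dimensional set. This proves the second claim.
\end{proof}

For $\beta\in\mathbb R$, let $\cH_\beta$ be the space of functions $F$ on all outer states such that $F|_{\cO_r}\in\cE_r$ for every $r>0$, and $\|F\|_r=O(r^{-\beta-\eps})$ as $r\to0$ for every $\eps>0$.

\begin{lemma}\label{riesz}
The space $\cH_\beta$ is finite-dimensional, and is $\{0\}$ if $\beta<\lambda_0$. There is a bounded projection $\Pi_\beta:\cE_1\to\cH_\beta$, commuting with rotations, such that
\[
\|F-\Pi_\beta F\|_R\le C_\beta R^{-\beta}\|F\|_1,\qquad R\ge1 .
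\]
\end{lemma}

\begin{proof}
The operators $T_tF=F(e^t\,\cdot)$, $t\ge0$, form a contraction semigroup on $\cE_1$ that commutes with rotations. By Lemma \ref{compact} and scaling, $T_{\log9}$ is compact. Let $V$ be the sum of its generalised eigenspaces for the eigenvalues of modulus at least $9^{-\beta}$. By Riesz theory, $V$ is finite-dimensional and has an invariant complement $W$, on which $\|T_t\|\le Ce^{-\beta't}$ for some $\beta'>\beta$. The elements of $V$ are continuous functions, so $T_t|_V$ is continuous in $t$, and $T_t|_V=e^{-t\mathsf A}$ for a linear map $\mathsf A$. The formula $F(r\zeta)=(r^{-\mathsf A}F)(\zeta)$ extends each $F\in V$ to an element of $\cH_\beta$.

Conversely, let $F\in\cH_\beta$ and $F_r=F(r\,\cdot)\in\cE_1$. Since $F_r=T_{\log(r/s)}F_s$, the $W$-component of $F_r$ has norm $O(s^{\beta'-\beta-\eps})$ as $s\to0$. So it vanishes for every $r$, and $F$ is the extension of $F_1\in V$. We take $\Pi_\beta$ to be the projection along $W$.

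Lastly, Lemma \ref{transfer}(b) and \eqref{annulus} give $\|F\|_R\le C(r/R)^{\lambda_0}\|F\|_r$ for $F\in\cE_r$. Letting $r\to0$ shows that $\cH_\beta=\{0\}$ for $\beta<\lambda_0$.
\end{proof}

\subsection{The action of conformal maps}

\begin{lemma}\label{action}
Let $\psi(z)=z+O(z^{p+1})$ be holomorphic near $0$, with $p\ge1$, and let $F\in\cH_\beta$. There is a unique $\psi^*F\in\cH_\beta$ such that $\psi^*F(\zeta)=F(\psi\zeta)$ whenever the domain of $\zeta$ is relatively compact in a disc $\D_\rho$ on which $\psi$ is univalent. Moreover,
\[
\psi^*F-F\in\cH_{\beta-p}.
\]
\end{lemma}

\begin{proof}
Let $r$ be small. To $F=\sum a_iK(\xi_i,\cdot)\in\cV_r$, associate $G=\sum a_iK(\psi^{-1}\xi_i,\cdot)\in\cV_{2r}$. By conformal invariance, $G(\zeta)=F(\psi\zeta)$ for the states $\zeta\in\cO_{2r}$ allowed in the statement. By Lemma \ref{transfer}(a), $\|G\|_{6r}\le\|F\|_r$. So $F\mapsto G$ extends to a contraction $\cE_r\to\cE_{6r}$. Apply it to the restrictions of $F\in\cH_\beta$. By Lemma \ref{transfer}(a) again, the functions obtained from radii $s<r$ agree on $\cO_{18r}$, so they define $\psi^*F\in\cH_\beta$. The same property gives uniqueness. In particular $(\psi\circ\chi)^*=\chi^*\psi^*$.

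We next show that, in operator norm for $\|\cdot\|_1$ on $\cH_\beta$,
\begin{equation}\label{lip}
\|\psi^*-I\|\le C\sup_{\D_2}|\psi-\mathrm{id}|
\end{equation}
when $\psi$ is holomorphic on $\D_2$ and the supremum $\eps$ is small. Finitely many states with domains in $\D_{1/2}$ separate the points of $\cH_\beta$, and the elements of $\cH_\beta$ are continuous. Hence there is $\eps_0\in(0,1)$ such that $\sup_{\D_1}|\chi-\mathrm{id}|\le\eps_0$ implies $\|\chi^*-I\|\le\frac12$. This applies to the first $q=\lfloor\eps_0/\eps\rfloor$ iterates of $\psi$. So $B=\frac1q\sum_{j<q}(\psi^*)^j$ satisfies $\|B^{-1}\|\le2$, and
\[
\|\psi^*-I\|=\tfrac1q\big\|\big((\psi^*)^q-I\big)B^{-1}\big\|\le\tfrac1q .
\]
This proves \eqref{lip}.

Apply \eqref{lip} to $\psi_r(z)=\psi(rz)/r=z+O(r^p)$ and $F_r=F(r\,\cdot)$. As $r\to0$,
\[
\|\psi^*F-F\|_r=\|\psi_r^*F_r-F_r\|_1\le Cr^p\|F\|_r .\qedhere
\]
\end{proof}

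\subsection{Primary functions}

Call $F\in\cH_\beta$ \textbf{primary} if $\psi^*F=F$ for all $\psi$ as above. The primary functions form a subspace $\cP_\beta$ that is invariant under dilations and rotations. If $F$ is primary, $\zeta$ is a state on $\D_1$, and $\phi$ is bounded and univalent on $\D_1$ with $\phi(0)=0$, then
\begin{equation}\label{prim}
F(\phi\zeta)=F(\phi'(0)\zeta).
\end{equation}
Indeed, this holds for $\rho\zeta$ with $\rho<1$, and we let $\rho\to1$.

\begin{proposition}\label{primary}
The space $\cP_2$ has a basis consisting of at most one function $\sigma_j$ for each $j\in\{0,1\}$. Here $\sigma_j(z\zeta)=|z|^{-\lambda_j}\sigma_j(\zeta)$ for all $z\neq0$, and $\sigma_j$ equals $\varrho^{-\lambda_j}$ on a wired state of conformal radius $\varrho$.
\end{proposition}

\begin{proof}
\emph{Step 1: differential equations.} Let $F\in\cP_2$, and write $F(e^t\,\cdot)=e^{-t\mathsf A}F$. Fix $N\ge1$, the colours and the partition. Let $f_F(\theta)$ be the value of $F$ on $\D_1$ with marked points $e^{i\theta_j}$, where $\theta_1<\dots<\theta_{2N}<\theta_1+2\pi$. This function is bounded and continuous.

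Explore the interface from the $j$-th marked point. Stop at a small radial capacity time $t$, or earlier if the driving function has moved by a small fixed amount. The interface then stays away from the other marked points, and the partition is unchanged. By (K3) and locality, it converges to radial SLE$_6$. By Proposition \ref{limit}, the identity \eqref{markov} passes to the limit, first for $\cV_{1/4}$ and then for $\cE_{1/4}$. With \eqref{prim}, we obtain
\[
f_F(\theta)=\mathbf E\big[f_{e^{\tau\mathsf A}F}(\Theta_\tau)\big],
\]
where $\tau\le t$ is the stopping time and $\Theta$ is the diffusion with generator
\[
L_j=3\partial_j^2+\sum_{i\ne j}\cot\Big(\frac{\theta_i-\theta_j}2\Big)\partial_i .
\]
The probability that $\tau<t$ is $o(t)$, locally uniformly in $\theta$. Integrating against a test function and letting $t\to0$ gives, in the sense of distributions,
\begin{equation}\label{bpz}
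L_jf_F+f_{\mathsf AF}=0,\qquad 1\le j\le2N .
\end{equation}
The operator $\sum_jL_j$ is elliptic and $\cP_2$ is finite-dimensional, so $f_F$ is smooth.

In Steps 2 and 3, $F$ is a joint eigenvector of dilations and rotations:
\[
F(e^{t+i\alpha}\zeta)=e^{-\lambda t+is\alpha}F(\zeta),\qquad s\in\mathbb Z,\quad\operatorname{Re}\lambda\le2 .
\]
We write $f=f_F$, so that $L_jf=-\lambda f$.

\medskip
\emph{Step 2: if $F$ vanishes on the states with $N\le1$, then $F=0$.} Take $N=2$, and let $\ell(\theta)$ be the length of the shortest arc. By Lemma \ref{transfer}(c) and (K4), $|f|\le C\ell^{1/3}$. Put
\[
h(\theta)=\prod_{i<j}\sin^{1/3}\Big(\frac{\theta_j-\theta_i}2\Big)\le\ell^{1/3}.
\]
Then $\sum_jL_j=3h^{-2}\nabla\cdot(h^2\nabla)$. We also have $L_jh=-\frac54h$, by direct differentiation and the identity $\cot a\cot b+\cot b\cot c+\cot c\cot a=1$ for $a+b+c=0$.

Let $u=f/h$, restricted to the bounded convex set $\Sigma$ of angles with $\sum\theta_j=0$. The second derivative of $f$ in the unit direction normal to $\Sigma$ is $-\frac{s^2}4f$. Hence, on $\Sigma$,
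\[
3\nabla\cdot(h^4\nabla u)=-\mu h^4u,\qquad\mu=4\lambda-5-\tfrac34s^2,\qquad\operatorname{Re}\mu\le3 .
\]
Let $\chi$ be a cutoff equal to $0$ for $\ell<\eps$ and to $1$ for $\ell>2\eps$, with $|\nabla\chi|\le C/\eps$. Since $(1+|u|^2)h^4\le C\ell^{4/3}$, we have $\int|\nabla\chi|^2(1+|u|^2)h^4=O(\eps^{1/3})$. Testing the equation against $\chi^2\bar u$ gives
\[
3\int|\nabla(\chi u)|^2h^4=\operatorname{Re}\mu\int\chi^2|u|^2h^4+3\int|\nabla\chi|^2|u|^2h^4 .
\]
Let $\eps\to0$ here, and then in the equation tested against $\chi$. We get
\begin{equation}\label{energy}
3\int|\nabla u|^2h^4\le\operatorname{Re}\mu\int|u|^2h^4,\qquad\mu\int uh^4=0 .
\end{equation}

If $\mu=0$, then $u$ is constant. Otherwise $u$ has mean zero for the weight $h^4$. The Hessian of $-\log h^4$, applied to a vector $v$ with $\sum v_j=0$, is at least $\frac13\sum_{i<j}(v_i-v_j)^2=\frac43|v|^2$. The Brascamp--Lieb inequality \cite{bl76} then gives $3\int|\nabla u|^2h^4\ge4\int|u|^2h^4$, and \eqref{energy} forces $u=0$. In both cases $|f|$ is a constant multiple of $h$.

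Now either the two black arcs are in the same class, or one of them is alone in its class. So Lemma \ref{transfer}(d) applies to some arc, and reversing its colour gives a state with $N=1$. Thus $f=O(x^{3/2})$ when the length $x$ of this arc, and of no other, tends to $0$. Since $h\asymp x^{1/3}$ in this regime, $f=0$.

By \eqref{prim}, $F$ vanishes on all states with $N\le2$. Lemma \ref{transfer}(c) and (K1) now give
\[
\|F\|_1\le Cr^{5/2}\|F\|_r=Cr^{5/2-\operatorname{Re}\lambda}\|F\|_1 .
\]
Letting $r\to0$, we get $F=0$.

\medskip
\emph{Step 3: two marked points.} The function $F$ vanishes on any state whose source is alone in its class. The remaining states on $\D_1$ with $N\le1$ are the wired one, with value $f_0$, and those with one black arc $(\theta_1,\theta_2)$ in the class of the source. For the latter, write $f=e^{is(\theta_1+\theta_2)/2}g(x)$ with $x=\theta_2-\theta_1$. By Lemma \ref{transfer}(b) and (d),
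\begin{equation}\label{bc}
f\to0\ \text{ as }x\to0,\qquad f=f_0+O\big((2\pi-x)^{3/2}\big)\ \text{ as }x\to2\pi .
\end{equation}

Suppose $s\ne0$. Then $f_0=0$, because the wired disc is rotation invariant. The equation $(L_1-L_2)f=0$ reads $6g'=\cot(x/2)g$, so $g$ is a multiple of $\sin^{1/3}(x/2)$. By \eqref{bc}, $g=0$, and Step 2 gives $F=0$.

Suppose $s=0$. Then $3g''+\cot(x/2)g'+\lambda g=0$. In the variable $w=\cos^2(x/4)$, this becomes
\[
w(1-w)g_{ww}+\big(\tfrac56-\tfrac53w\big)g_w+\tfrac43\lambda g=0 .
\]
The exponents at $w=0$ are $0$ and $\frac16$. Since $g=f_0+O(w^{3/4})$ by \eqref{bc}, we get $g=f_0G_\lambda$, where
\[
G_\lambda(w)={}_2F_1\big(\tfrac13-\nu,\tfrac13+\nu;\tfrac56;w\big),\qquad\nu^2=\tfrac19+\tfrac43\lambda .
\]
By Step 2, $F$ is determined by $f_0$ and $\lambda$, and $f_0\ne0$ if $F\neq0$. Gauss's formula gives
\[
G_\lambda(1)=\frac{\Gamma(\frac56)\Gamma(\frac16)}{\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)}=2\cos(\pi\nu),
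\]
and this must vanish by \eqref{bc}. So $\nu\in\frac12+\mathbb Z$, that is, $\lambda\in\{\frac5{48},\frac{77}{48},\frac{221}{48},\dots\}$. Only $\lambda_0$ and $\lambda_1$ are at most $2$.

\medskip
\emph{Step 4: there is no Jordan block.} By Step 3, rotations act trivially on $\cP_2$. Suppose $\mathsf A\tilde F=\lambda\tilde F+F$, where $F$ is an eigenvector with $f_0=1$. By \eqref{bpz}, the function $\tilde g$ associated with $\tilde F$ satisfies
\[
3\tilde g''+\cot(x/2)\tilde g'+\lambda\tilde g=-G_\lambda ,
\]
and it obeys the boundary conditions \eqref{bc} with its own wired value. The function $\partial_\lambda G_\lambda$ solves the same equation and is analytic at $w=0$. Hence $\tilde g-\partial_\lambda G_\lambda$ is a multiple of $G_\lambda$. The hypergeometric series converges uniformly for $w\in[0,1]$ and $\lambda$ in a compact set, so letting $w\to1$ gives $\partial_\lambda\cos(\pi\nu)=0$. This is false at $\lambda_0$ and at $\lambda_1$.

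The values on wired states follow from \eqref{prim} with the normalisation $f_0=1$.
\end{proof}

\begin{proposition}\label{expansion}
Both $\sigma_0$ and $\sigma_1$ exist, and they span the even functions in $\cH_2$. There are bounded linear forms $a_0,a_1$ on $\cE_3$ such that, for $R\ge3$,
\begin{align*}
\|F-a_0(F)\sigma_0\|_R&\le C_\beta R^{-\beta}\|F\|_3&&\text{for all }F\text{ and all }\beta<\lambda_0+1,\\
\|F-a_0(F)\sigma_0-a_1(F)\sigma_1\|_R&\le CR^{-2}\|F\|_3&&\text{for all even }F.
\end{align*}
Moreover $a_0(Q_\rho)=\sqrt{3/2}\,\rho^{\lambda_0}$ and $a_1(Q_\rho)=-\sqrt{3/2}\,\rho^{\lambda_1}$ for $\rho<3$.
\end{proposition}

\begin{proof}
If $\beta<\lambda_0+1$, then $\cH_{\beta-1}=\{0\}$, so $\cH_\beta=\cP_\beta$ by Lemma \ref{action}. This space consists of multiples of $\sigma_0$.

Let $F\in\cH_2$ be even, and let $\psi(z)=z+O(z^2)$. Then $G=\psi^*F-F$ lies in $\cH_1$, so it is primary and even. For $\tilde\psi(z)=-\psi(-z)$, evenness gives $\tilde\psi^*F=F+G$. Therefore $(\psi\circ\tilde\psi)^*F-F=2G$. But $\psi\circ\tilde\psi(z)=z+O(z^3)$, so $2G\in\cH_0=\{0\}$. Thus $F$ is primary.

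The two expansions now follow from Lemma \ref{riesz}, Proposition \ref{primary} and scaling. Evaluate the second one for $F=Q_\rho$ on the wired disc of radius $R\to\infty$, and compare with \eqref{annulus}. This shows that both $\sigma_j$ are present, and gives their coefficients.
\end{proof}

Since $\sigma_0$ and $\sigma_1$ are linearly independent and homogeneous,
\begin{equation}\label{twodim}
\|b_0\sigma_0+b_1\sigma_1\|_R\asymp|b_0|R^{-\lambda_0}+|b_1|R^{-\lambda_1},
\end{equation}
uniformly in $b_0,b_1$ and $R$.

\subsection{Proof of Theorem \ref{targets}}

We return to mesh $1$. The next lemma says that a function vanishing at one distant state has no component along the leading mode.

\begin{lemma}\label{decay}
Let $F\in\cV_r^1$ and $R\ge2r$. Suppose $F(\zeta)=0$ for a possibly random state $\zeta\in\cO_R^1$ with $Q_r^1(\zeta)>0$. Then
\[
\|F\|_R\le C_\beta(r/R)^\beta\|F\|_r
\]
for every $\beta<\lambda_0+1$, and for every $\beta<\lambda_1$ if $F$ is even.
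\end{lemma}

\begin{proof}
It suffices to find $L$ and $r_0$ such that $\|F\|_{Lr}\le L^{-\beta}\|F\|_r$ whenever $r\ge r_0$ and $R\ge Lr$. The lemma then follows by iteration and monotonicity of the norms. Choose $\beta'\in(\beta,\lambda_0+1)$ in the general case, and $\beta'=\lambda_1$ in the even case. Constants below do not depend on $L$.

Fix a large $L$, and suppose the inequality fails along a sequence $r\to\infty$. Rescale to mesh $\delta=1/r$, and normalise so that $\|F^\delta\|_1=1$. By Lemma \ref{compact} we may assume $F^\delta\to F$, with $\|F\|_3\le1$. Put $a=a_0(F)/a_0(Q_{1/2})$ and $G^\delta=F^\delta-aQ_{1/2}^\delta$. By \eqref{norms} and Proposition \ref{expansion},
\[
\limsup\|G^\delta\|_{L/2}\le\|F-aQ_{1/2}\|_{L/6}\le CL^{-\beta'}.
\]
Let $\zeta^\delta\in\cO_L^\delta$ be the state at which $F^\delta$ vanishes. By \eqref{low} and \eqref{up},
\[
c|a|\,\|Q_{1/2}^\delta\|_L\,Q_{L/2}^\delta(\zeta^\delta)\le|a|\,Q_{1/2}^\delta(\zeta^\delta)=|G^\delta(\zeta^\delta)|\le\|G^\delta\|_{L/2}\,Q_{L/2}^\delta(\zeta^\delta).
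\]
Hence $\|F^\delta\|_L\le C\|G^\delta\|_{L/2}$, and $\limsup\|F^\delta\|_L\le CL^{-\beta'}$. This is a contradiction once $CL^{-\beta'}<L^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{targets}]
By enlarging $k$ and adjusting $\eta$, we may assume $k\ge10$. Declare $A$ black and in the class of the source. The colours outside $\Lambda_m$ then induce a random state $\zeta\in\cO^1_{m/2}$ on $\Lambda_m$. Define $\zeta'$ from $A'$ in the same way.

A configuration $\omega$ on $\Lambda_k$ induces an inner state $\xi_\omega\in\cI^1_{2k}$, with the hexagon $0$ playing the role of the source. Let $G_\omega=K^1(\xi_\omega,\cdot)$. Let $G=K^1(\xi_0,\cdot)$, where $\xi_0$ is the wired state whose hole is the hexagon $0$. Then
\[
\Pb(\omega\mid0\lr A)=\Pb(\omega)\,G_\omega(\zeta)/G(\zeta),
\]
and similarly for $A'$. We may assume $G_\omega\ne0$. Put $b=G_\omega(\zeta')/G(\zeta')$ and $F=G_\omega-bG$, so that $F(\zeta')=0$.

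By \eqref{low} and RSW, $G(\zeta')\ge c\|G\|_{4k}Q^1_{2k}(\zeta')\ge c\|G\|_{4k}Q^1_{4k}(\zeta')$. By \eqref{up}, $G_\omega(\zeta')\le\|G_\omega\|_{4k}Q^1_{4k}(\zeta')$. Therefore $\|F\|_{4k}\le C\|G_\omega\|_{4k}$. For $\beta<\lambda_0+1$, Lemma \ref{decay} and \eqref{up} give
\[
|F(\zeta)|\le\|F\|_{m/4}\,Q^1_{m/4}(\zeta)\le C(k/m)^\beta\,\|G_\omega\|_{4k}\,Q^1_{m/4}(\zeta).
\]
If $A$ and $A'$ are symmetric, replace $F$ by its even part. This changes neither $F(\zeta)$ nor $F(\zeta')$, and does not increase the norms, so the bound holds for all $\beta<\lambda_1$. On the other hand, two applications of \eqref{low} give
\[
G_\omega(\zeta)\ge c\,\|G_\omega\|_{4k}\,\|Q^1_{2k}\|_{m/2}\,Q^1_{m/4}(\zeta).
\]
Using (K1), we conclude that
\[
\Big|1-\frac{\Pb(\omega\mid0\lr A')}{\Pb(\omega\mid0\lr A)}\Big|=\frac{|F(\zeta)|}{G_\omega(\zeta)}\le(k/m)^{\beta-\lambda_0+o(1)}.
\]
Summing over $\omega\in E$ proves both upper bounds.

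To see that the exponent $1$ is optimal, let $m=Lk$ and $A'=\partial\Lambda_m$. Let $A$ be the set of hexagons outside the disc of centre $2m$ and radius $4m$. Let $E_\pm$ be the event that all hexagons meeting the disc of centre $\pm k/4$ and radius $k/2$ are black. By symmetry, $E_+$ and $E_-$ have the same probability given $0\lr A'$. Given $0\lr A$, the ratio of their probabilities is a ratio of two annulus crossing probabilities. M\"obius maps send these annuli to round ones with ratios of radii
\[
x_\pm=\frac1{6L}\Big(1\mp\frac1{12L}+O(L^{-2})\Big).
\]
By \eqref{annulus}, as $k\to\infty$ the ratio of probabilities tends to $1-\frac5{288L}+O(L^{-3/2})$. This rules out any exponent larger than $1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The upper bound is Theorem \ref{targets} with $A=\partial\Lambda_m$ and $A'=\partial\Lambda_n$. For the lower bound, we show that a function which starts with a component along $\sigma_0$ or $\sigma_1$ keeps one. We use the intermediate exponent $\frac74\in(\lambda_1,2)$.

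\begin{lemma}\label{cone}
There is $c>0$ such that, for all large $L$, all $r\ge r_0(L)$ and all even $F\in\cV_r^1$,
\[
\|F\|_{Lr}\ge L^{-7/4}\|F\|_r\quad\Longrightarrow\quad\|F\|_{L^2r}\ge cL^{-\lambda_1}\|F\|_{Lr}.
\]
\end{lemma}

\begin{proof}
Take a sequence of non-zero functions satisfying the hypothesis, with $r\to\infty$. Rescale to mesh $\delta=1/r$, and normalise so that $\|F^\delta\|_1=1$. Along a subsequence, $F^\delta\to F$ and $\|F^\delta\|_L\to y\ge L^{-7/4}$. Let $u=a_0(F)\sigma_0+a_1(F)\sigma_1$. By \eqref{norms} and Proposition \ref{expansion}, $y\le\|u\|_{L/3}+CL^{-2}$, so $\|u\|_{L/3}\ge y/2$ for large $L$. By \eqref{twodim},
\[
\liminf\|F^\delta\|_{L^2}\ge\|u\|_{L^2}-CL^{-4}\ge c'L^{-\lambda_1}y-CL^{-4}\ge\tfrac{c'}2L^{-\lambda_1}y ,
\]
where we used $\lambda_1+\frac74<4$. The lemma follows with $c=c'/4$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
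Both bounds of the theorem are uniform in $n$, so we may assume $n<\infty$. Let $\zeta_n$ be the wired state on $\Lambda_n$.

\medskip
\emph{Step 1: two test events.} Let $\rho_1=\frac12$, $\rho_2=\frac14$, and let $\kappa>0$ be small. Let $E_i$ be the event that there is a black circuit around $0$ between the radii $(1-\kappa)\rho_ik$ and $\rho_ik$. On $E_i$, let $\Gamma_i$ be the innermost such circuit. Define $F_i$ as the average of $K^1(\xi,\cdot)$, where $\xi$ is the wired state whose hole is $\Gamma_i$ together with its interior, under $\Pb(\,\cdot\mid E_i,\,0\lr\Gamma_i)$. Then $F_i\in\cV_k^1$ is even. The colours outside $\Gamma_i$ are independent of this conditioning, so
\begin{equation}\label{Ei}
\Pb_n(E_i)=F_i(\zeta_n)\,\frac{\Pb(E_i,\,0\lr\Gamma_i)}{\Pb(0\lr\partial\Lambda_n)},
\end{equation}
and likewise for $m$. Set
\[
b=F_1(\zeta_n)/F_2(\zeta_n),\qquad F=F_1-bF_2 .
\]
Then $F(\zeta_n)=0$. By monotonicity, \eqref{low} and RSW, $b\le Q^1_k(\zeta_n)/Q^1_{k/8}(\zeta_n)\le C$. In particular $\|F\|_k\le C$.

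Rescale by $1/k$ and let $k\to\infty$. By monotonicity, any subsequential limit of $F_i$ lies between $Q_{(1-2\kappa)\rho_i}$ and $Q_{(1+\kappa)\rho_i}$. By Proposition \ref{limit}, it is close to $Q_{\rho_i}$ in $\|\cdot\|_3$ when $\kappa$ is small. By Proposition \ref{expansion}, the vectors $(a_0,a_1)(Q_{1/2})$ and $(a_0,a_1)(Q_{1/4})$ are linearly independent. We can therefore fix $\kappa$ so that $|a_0|+|a_1|\ge c$ for every subsequential limit of $F$.

Consequently $\liminf_k\|F\|_{Lk}\ge cL^{-\lambda_1}-CL^{-2}$, uniformly in $n$. Choosing first $L_0$ and then $k_0$ large, we obtain
\begin{equation}\label{start}
\|F\|_{L_0k}\ge L_0^{-7/4}\max(1,\|F\|_k)\qquad\text{for all }k\ge k_0 .
\end{equation}
We also arrange that $cL_0^{-\lambda_1}\ge L_0^{-7/4}$ and $k_0\ge r_0(L_0)$ in Lemma \ref{cone}, and that $\Pb(E_i)\ge c$ for $k\ge k_0$, by RSW.

\medskip
\emph{Step 2: propagation.} By \eqref{start}, Lemma \ref{cone} and induction, $\|F\|_{L_0^{j+1}k}\ge L_0^{-7/4}\|F\|_{L_0^jk}$ for all $j\ge0$. Hence
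\begin{equation}\label{growth}
\|F\|_S\le C(R/S)^{7/4}\|F\|_R,\qquad k\le S\le R .
\end{equation}
Now let $L$ be a large power of $L_0$. The hypothesis of Lemma \ref{cone} holds at every $r=L^jk$. Its conclusion therefore holds for all $j$ except a number bounded in terms of $L$. Since $L$ is arbitrary, for every $\eta>0$,
\begin{equation}\label{normlow}
\|F\|_m\ge c_\eta(k/m)^{\lambda_1+\eta}.
\end{equation}

\medskip
\emph{Step 3: the value at $\zeta_m$.} We claim that $|F(\zeta_m)|\ge c\|F\|_m$ when $m/k$ is large and $n\ge2m$. If not, take a sequence with $m/k\to\infty$ along which the ratio tends to $0$. Rescale to mesh $\delta=1/m$, and normalise so that $\|F^\delta\|_1=1$.

By \eqref{growth}, Lemma \ref{compact} applies at every radius. A diagonal subsequence thus converges to an even element of $\cH_{7/4}$, which is of the form $u=b_0\sigma_0+b_1\sigma_1$ by Proposition \ref{expansion}. By \eqref{norms}, $u\ne0$. Let $\varrho$ be the conformal radius of the regular hexagon that is the limit of $\Lambda_m/m$. By assumption,
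\[
b_0\varrho^{-\lambda_0}+b_1\varrho^{-\lambda_1}=0 .
\]
We may assume $n/m\to t\in[2,\infty]$. If $t<\infty$, then $F(\zeta_n)=0$ gives the same equation with $t\varrho$ in place of $\varrho$, so $b_0=b_1=0$. If $t=\infty$, Lemma \ref{decay} gives $\|u\|_R\le C/R$ for all $R\ge2$. Then $b_0=0$, and hence $b_1=0$. Both cases contradict $u\ne0$.

\medskip
\emph{Step 4: conclusion.} By (K1), $F_1(\zeta_m)\le\|Q_k^1\|_{m/2}\le(k/m)^{\lambda_0-\eta}$ for large $m/k$. Together with \eqref{Ei}, \eqref{normlow} and Step 3, this gives
\[
\Big|1-\frac{\Pb_n(E_1)\,\Pb_m(E_2)}{\Pb_n(E_2)\,\Pb_m(E_1)}\Big|=\frac{|F(\zeta_m)|}{F_1(\zeta_m)}\ge c_\eta\Big(\frac km\Big)^{\frac32+2\eta}.
\]
The events $E_i$ are increasing and depend only on $\Lambda_k$. By FKG, the four probabilities on the left are at least $c$, so the left-hand side is at most $Cd(k,m,n)$. Since $\eta$ is arbitrary, the theorem follows.
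\end{proof}

\end{document}
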